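# Entropy-conjugacy from the ideal class: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyle, Buzzi and McGoff proved that mixing shifts of finite type with the same entropy and the same left ideal class are entropy-conjugate in the sense of Bowen. Their proof rests on a classification theorem of Boyle, Marcus and Trow. We give a short direct proof from the Perron–Frobenius theorem and compactness.

## 1. Introduction

Up to topological conjugacy, a mixing shift of finite type (SFT) is the space $X$ of bi-infinite edge paths in a finite directed graph with primitive adjacency matrix $A$. The shift is $(\sigma x)_n=x_{n+1}$. The entropy is $\log\lambda$, where $\lambda$ is the Perron eigenvalue of $A$.

Choose a positive row vector $v$ with $vA=\lambda v$ and entries in $\mathbb Z[\lambda]\subset\mathbb Z[1/\lambda]$. The *left ideal class* of $X$ is the class of the ideal of $\mathbb Z[1/\lambda]$ generated by these entries. Here ideals $\mathfrak a,\mathfrak b$ are in the same class if $s\mathfrak a=t\mathfrak b$ for some nonzero $s,t$ in the ring.

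Bowen [5] defined the entropy $h_X(E)$ of an arbitrary set $E\subset X$ (recalled in Section 5), and showed that $h_X(X)$ is the topological entropy. He called $X$ and $Y$ *entropy-conjugate* if there are topologically conjugate invariant Borel sets $X'\subset X$ and $Y'\subset Y$ with
$$h_X(X\setminus X')<h_X(X),\qquad h_Y(Y\setminus Y')<h_Y(Y).$$
He conjectured that mixing SFTs of equal entropy are entropy-conjugate. To our knowledge the conjecture is open, and the best result is the following.

**Theorem** (Boyle, Buzzi and McGoff [6, Theorem 1]). *Mixing SFTs with the same entropy and the same left ideal class are entropy-conjugate.*

Only finitely many ideal classes occur at each entropy [7, Theorem 5.13], so Bowen's conjecture holds "up to finite index".

**The previous proof.** The only proof we know is the one in [6]. It starts from a theorem of Boyle, Marcus and Trow [7, Theorem 7.1]: under these hypotheses, $X$ and $Y$ are factors of one mixing SFT by almost invertible left-closing maps. That theorem carries the whole passage from algebra to dynamics. The proof in [6] then uses the theory of magic words and closing delays to invert the factor maps off small sets.

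**What is new.** We prove the full Theorem without the Boyle–Marcus–Trow theorem or any other coding theorem. We use no dimension groups, state splitting, or theory of closing maps and magic words. Apart from the value $h_X(X)=\log\lambda$, the only outside result needed is the Perron–Frobenius limit
$$\lambda^{-m}A^m\longrightarrow \hat v\,v\qquad\text{for some positive column vector }\hat v. \tag{PF}$$

The argument is as follows. The left eigenvectors give masses to clopen sets of pasts in $X$ and $Y$. We find finitely many "tiles" such that any two clopen sets of equal mass can be cut simultaneously into small copies of tiles. Cutting up the tiles themselves defines a finite graph that codes both shifts. We make the cuts so that, on each side, one periodic point has a unique code. Compactness then gives the conjugacy.

**Credit for ideas.** Lemma 1 is known from the theory of good measures [3, 4, 8], and we include its short proof. Splitting into minimal balanced pieces is modelled on the balanced pair method for substitutions [9]. Matching two Cantor sets through a common graph-directed structure is a method of Rao, Ruan and Xi [10]. Xi and Xiong [11] use ideal classes and decompositions into pieces of prescribed measure to build bi-Lipschitz maps between self-similar sets. Synchronizing a code along a periodic orbit goes back to [1, 2]. Discarding the points whose future contains a marker only finitely often is taken from [6].

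## 2. Cutting clopen sets

Let $X$ and $Y$ be given by graphs $G$ and $H$, with primitive matrices $A$ and $B$ and positive left eigenvectors $v$ and $w$ for the common Perron eigenvalue $\lambda$. If $\lambda=1$, both shifts are single points, so assume $\lambda>1$. By the ideal class hypothesis, we may rescale $v$ and $w$ by positive numbers so that
$$\sum_i\mathbb Z[1/\lambda]\,v_i=\sum_j\mathbb Z[1/\lambda]\,w_j=:I .$$

A *ray* is a left-infinite path $\cdots e_{-2}e_{-1}$. The rays of $G$ form a compact space. Let $R_i$ be the set of rays ending at the vertex $i$. For $U\subset R_i$ and a finite path $p$ starting at $i$, put $Up=\{\xi p:\xi\in U\}$. The *cylinder* $[p]=R_i\,p$ has length $|p|$ and *mass*
$$\mu[p]=\lambda^{-|p|}v_i .$$

Every clopen set of rays is a union of cylinders of length $n$, for each large $n$. Since $vA=\lambda v$, the mass extends additively to clopen sets, with $\mu(R_i)=v_i$ and $\mu(Up)=\lambda^{-|p|}\mu(U)$. All masses lie in $I$, and only the empty set has mass $0$. We use the same notation in $H$, with $w$ in place of $v$.

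**Lemma 1.** *Let $U$ be a clopen set of rays in either graph. If $t\in I$ and $0\le t\le\mu(U)$, then $U$ has a clopen subset of mass $t$.*

*Proof.* We may assume that the graph is $G$ and that $0<t<\mu(U)$. Because $\lambda^{-n}va=\lambda^{-n-1}v(Aa)$, for every large $n$ we can write $t=\lambda^{-n}va$ with $a$ an integer column vector. Fix such an $n$ for which $U$ is a union of cylinders $[p]$ of length $n$. Let $b_i$ be the number of these paths $p$ that start at $i$.

Then $0<va<vb$. By (PF), for large $m$ we have $0<A^ma<A^mb$ in every coordinate. Exactly $(A^mb)_i$ of the cylinders of length $n+m$ in $U$ start at $i$. Keep $(A^ma)_i$ of them, for each $i$. Their union has mass $\lambda^{-n-m}vA^ma=t$. ∎

## 3. Tiles

A *pair* $(U,V)$ consists of a clopen set $U$ of rays of $G$ and a clopen set $V$ of rays of $H$, with $\mu(U)=\mu(V)$. Inclusions, differences and partitions of pairs are understood in both coordinates at once. Removing a subpair from a pair leaves a pair.

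A *tile* is a nonempty pair $(U,V)$ with $U\subset R_i$ and $V\subset R_j$ for some vertices $i,j$. A *copy* of this tile is a pair $(Up,Vq)$, where the paths $p,q$ start at $i,j$ and $|p|=|q|\ge1$. A copy always comes with its tile and its two paths specified.

**Lemma 2.** *There is a finite set $T$ of tiles such that every pair can be partitioned into finitely many copies of tiles in $T$.*

*Proof.* Consider nonnegative integer column vectors $a$ and $b$, indexed by the vertices of $G$ and of $H$. Call $(a,b)$ *balanced* if $va=wb>0$. Only finitely many balanced vectors are minimal in the coordinatewise order, because every infinite sequence of nonnegative integer vectors has a nondecreasing subsequence (Dickson's lemma). Every balanced vector is a sum of minimal ones: subtract a minimal one and repeat.

For each minimal $(a,b)$, make a list $i_1,i_2,\dots$ containing each vertex $i$ of $G$ exactly $a_i$ times. Make a list $j_1,j_2,\dots$ from $b$ in the same way. Divide an interval of length $va=wb$ in two ways: into consecutive intervals of lengths $v_{i_r}$, and into consecutive intervals of lengths $w_{j_s}$. Let $t_{rs}\geq 0$ be the length of the overlap of the $r$-th interval of the first division with the $s$-th interval of the second. Starting the interval at $0$ puts all endpoints in $I$, so
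$$t_{rs}\in I,\qquad \sum_s t_{rs}=v_{i_r},\qquad \sum_r t_{rs}=w_{j_s}.$$
Repeated use of Lemma 1 gives clopen partitions
$$R_{i_r}=\bigsqcup_s U_{rs},\qquad R_{j_s}=\bigsqcup_r V_{rs},\qquad \mu(U_{rs})=\mu(V_{rs})=t_{rs}.$$
Let $T$ consist of the nonempty pairs $(U_{rs},V_{rs})$, over all minimal $(a,b)$.

Now take any nonempty pair, and write both of its sets as unions of cylinders of one length $n\ge1$. Counting these cylinders by initial vertex gives a balanced vector. Writing it as a sum of minimal ones sorts the cylinders into groups. A group corresponding to the minimal vector $(a,b)$ consists of cylinders $[p_r]$ and $[q_s]$, with $p_r$ starting at $i_r$ and $q_s$ starting at $j_s$. The copies $(U_{rs}\,p_r,\;V_{rs}\,q_s)$ with $t_{rs}>0$ partition $\big(\bigsqcup_r[p_r],\,\bigsqcup_s[q_s]\big)$. ∎

We add one more tile, which will synchronize the code. By (PF), for a large prime $\ell$ we have $\operatorname{tr}A^\ell>\operatorname{tr}A$ and $\operatorname{tr}B^\ell>\operatorname{tr}B$. So there are points
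$$x^*=\cdots cc.cc\cdots\in X,\qquad y^*=\cdots dd.dd\cdots\in Y$$
of least period $\ell=|c|=|d|$. Call the rays $x^*(-\infty,n)$ and $y^*(-\infty,n)$, for $n\in\mathbb Z$, *special*. There are finitely many special rays. The only one in $[c]$ is $\gamma=\cdots ccc$, and the only one in $[d]$ is $\delta=\cdots ddd$.

Exchanging $X$ and $Y$ if necessary, assume $\mu[c]\le\mu[d]$. Choose $k\ge1$ with $\mu[d^{k+1}]\le\mu[c]\le\mu[d^k]$, and put $U_*=[c]$. Lemma 1, applied to $[d^k]\setminus[d^{k+1}]$, gives a clopen set $V_*$ of mass $\mu[c]$ with $[d^{k+1}]\subset V_*\subset[d^k]$. The tile $*=(U_*,V_*)$ satisfies
$$\gamma\in U_*c\subset U_*\subset[c],\qquad \delta\in V_*d\subset V_*\subset[d].$$
We use only these properties of $*$, so everything below is symmetric in $X$ and $Y$. Add $*$ to $T$.

**Lemma 3.** *Each tile $\tau=(U_\tau,V_\tau)\in T$ can be partitioned into finitely many copies of tiles in $T$, called its pieces, so that:*

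1. *every special ray in $U_\tau$ or $V_\tau$ lies in a piece that is a copy of $*$;*
2. *$(U_*c,V_*d)$ is a piece of $*$.*

*Proof.* Start with the pair $\tau$. If $\tau=*$, first remove $(U_*c,V_*d)$.

Suppose the remaining pair $(U,V)$ contains a special ray $\xi$, say $\xi\in U$. We can write $\xi=\gamma p$ with $p$ arbitrarily long, and $[p]\subset U$ once $p$ is long enough. The set $V$ has positive mass, so it contains a cylinder. Since $B$ is primitive, for $p$ long enough there is therefore a path $q$ of length $|p|$ that starts at the initial vertex of $d$ and has $[q]\subset V$. Remove the copy $(U_*p,V_*q)$, which contains $\xi$.

After finitely many such steps no special ray remains. Partition the rest by Lemma 2. ∎

## 4. A graph that codes both shifts

Fix these partitions. Build a finite graph $K$, starting with one vertex for each tile in $T$. For each piece $(U_{\tau'}p,V_{\tau'}q)$ of a tile $\tau$, add an *arc* from $\tau'$ to $\tau$, meaning a path of $|p|$ new edges whose interior vertices are new. Give its edges two labels each, so that the arc spells $p$ in $G$ and $q$ in $H$.

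Let $Z$ be the compact space of bi-infinite paths in $K$. All rays of $U_\tau$ end at one vertex, as do all rays of $V_\tau$, so the labels of consecutive arcs join into paths. Reading labels therefore gives continuous shift-commuting maps
$$\pi_X:Z\to X,\qquad \pi_Y:Z\to Y .$$
The piece $(U_*c,V_*d)$ gives an arc $o$ from $*$ to itself. Put $z^*=\cdots oo.oo\cdots\in Z$.

**Lemma 4.** *The following statements hold, as do their analogues for $Y$.*

(a) *For $\tau\in T$, reading $G$-labels is a bijection from the rays of $K$ ending at $\tau$ onto $U_\tau$. The label of such a ray lies in the piece corresponding to its last arc.*

(b) *The map $\pi_X$ is onto.*

(c) *$\pi_X^{-1}(x^*)=\{z^*\}$.*

*Proof.* (a) A ray in $U_\tau$ lies in exactly one piece $U_{\tau'}p$. Delete the suffix $p$ and repeat in $U_{\tau'}$. This procedure produces a ray of $K$ with the given label.

Conversely, take a ray of $K$ with arcs $\cdots\to\tau_2\to\tau_1\to\tau$ labelled $\dots,p_2,p_1$. The nonempty compact sets
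$$U_\tau\supset U_{\tau_1}p_1\supset U_{\tau_2}p_2p_1\supset\cdots$$
have a common point, which can only be the label $\cdots p_2p_1$. So the label lies in each of these sets, and the procedure recovers the given arcs.

(b) Since $U_*$ contains a cylinder and $A$ is primitive, every finite path of $G$ occurs in some ray of $U_*$. By (a), that ray is the label of a ray of $K$ ending at $*$, which we can continue by $ooo\cdots$. So the closed invariant set $\pi_X(Z)$ is dense in $X$.

(c) Clearly $\pi_Xz^*=x^*$. Suppose $\pi_Xz=x^*$. At the end of each arc of $z$, the label of the past of $z$ is a special ray. By (a) and Lemma 3(1), that arc starts at $*$. Hence every arc of $z$ runs from $*$ to $*$. The only special ray in $U_*$ is $\gamma$, and it lies in the piece $U_*c$. So every arc of $z$ is $o$, and $z$ is a shift of $z^*$. Since $x^*$ has least period $\ell=|o|$, we get $z=z^*$. ∎

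## 5. The conjugacy

We recall Bowen's definition. For a finite open cover $\mathcal U$ of $X$ and a set $D\subset X$, let $n_{\mathcal U}(D)$ be the supremum of those $n$ for which each of $D,\sigma D,\dots,\sigma^{n-1}D$ lies in a member of $\mathcal U$. Let $h_{\mathcal U}(E)$ be the infimum of those $\alpha$ for which, for every $\varepsilon>0$, the set $E$ has a countable cover $\{D_i\}$ with all $n_{\mathcal U}(D_i)\geq 1/\varepsilon$ and $\sum_i e^{-\alpha n_{\mathcal U}(D_i)}<\varepsilon$. Then $h_X(E)=\sup_{\mathcal U}h_{\mathcal U}(E)$.

We need one standard estimate.

**Lemma 5.** *Let $u$ be a finite path in $G$, and let $E$ be the set of $x\in X$ such that $u$ occurs only finitely often in $x[0,\infty)$. Then $h_X(E)<\log\lambda$.*

*Proof.* Choose $m$ so that every vertex is joined to every vertex by a path of length $m$ containing $u$. The matrix counting paths of length $m$ that avoid $u$ is then at most $\theta A^m$ entrywise, for some $\theta<1$. Taking powers, we find $\rho\in(1,\lambda)$ such that only $O(\rho^n)$ paths of length $n$ avoid $u$.

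Write $E=\bigcup_{N\geq1} E_N$, where $E_N$ is the set of $x$ such that $x[N,\infty)$ avoids $u$. Fix $\alpha>\log\rho$ and a finite open cover $\mathcal U$. Choose $r$ so that each set obtained by fixing $x[-r,r]$ lies in a member of $\mathcal U$. For each $N$, fixing $x[-r,n+r]$ covers $E_N$ by $O(\rho^n)$ sets $D$ with $n_{\mathcal U}(D)\ge n$. Their total weight is $O(\rho^ne^{-\alpha n})$, which is below $\varepsilon2^{-N}$ for all large $n$. Combining these covers over $N$ gives $h_X(E)\le\log\rho$. ∎

**Proof of the Theorem.** For an open set $O\subset Z$ containing $z^*$, put
$$O_X=X\setminus\pi_X(Z\setminus O).$$
This set is open, satisfies $\pi_X^{-1}(O_X)\subset O$, and contains $x^*$ by Lemma 4(c). Define $O_Y$ in the same way.

Let $S$ be the clopen set of paths $z\in Z$ that are at the vertex $*$ at time $0$, meaning that the edge $z_0$ starts there. Then
$$W=\pi_X^{-1}(S_X)\cap\pi_Y^{-1}(S_Y)$$
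is an open neighbourhood of $z^*$. Define the shift-invariant sets
$$Z'=\{z\in Z:\sigma^nz\in W\text{ for infinitely many }n\ge0\},\qquad X'=\pi_X(Z'),\qquad Y'=\pi_Y(Z').$$

*The map $\pi_X:Z'\to X'$ is a homeomorphism.* Let $z\in Z'$, and let $\tilde z\in Z$ have the same image $x$. For arbitrarily large $n$ we have $\sigma^nx\in S_X$, so both $z$ and $\tilde z$ are at $*$ at time $n$. By Lemma 4(a), they agree before time $n$. Hence $\tilde z=z$. Thus $z$ is the only preimage of $x$ in the whole compact space $Z$. If $\pi_Xz^{(k)}\to x$, then every limit point of $(z^{(k)})$ is a preimage of $x$, so $z^{(k)}\to z$. This proves that the inverse is continuous.

*The set $X'$ is Borel.* By the uniqueness just proved and Lemma 4(b), we have $X\setminus X'=\pi_X(Z\setminus Z')$. This is a countable union of compact sets, since
$$Z\setminus Z'=\bigcup_{N\ge0}\ \bigcap_{n\ge N}\sigma^{-n}(Z\setminus W).$$

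*Its complement is small.* The nonempty open set $W_X$ contains $\{x:x[-r,r]=u\}$ for some $r$ and some path $u$ of length $2r+1$. If $u$ occurs infinitely often in $x[0,\infty)$, then $\sigma^nx\in W_X$ for infinitely many $n\ge0$. Any preimage of $x$ then lies in $Z'$, so $x\in X'$. Lemma 5 gives
$$h_X(X\setminus X')<\log\lambda=h_X(X).$$

The same three statements hold for $Y$. Hence $\pi_Y\circ(\pi_X|_{Z'})^{-1}:X'\to Y'$ is an entropy-conjugacy. ∎
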